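# Sylow automizers of bounded 2-rank and groups with odd Sylow normalizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $p$ be an odd prime, let $P$ be a Sylow $p$-subgroup of a finite group $G$, and let $r$ be the sectional $2$-rank of $N_G(P)/PC_G(P)$. We prove that every non-abelian composition factor of $G$ either has Sylow $p$-subgroups generated by $2r+1$ elements, or is of Lie type in characteristic $p$ and of rank at most $r+2$. The bounds are sharp. The case $r=0$ is the theorem of Guralnick, Navarro and Tiep on odd Sylow normalizers, in the more general form due to Xu and Zhou. We also give a necessary and sufficient condition for $|N_G(P)|$ to be odd. Finally, we show that the character table detects this property, which solves a problem posed by Guralnick, Navarro and Tiep.

## 1. Introduction

Throughout, $p$ is an odd prime, $G$ is a finite group and $P\in\mathrm{Syl}_p(G)$. The group $N_G(P)/PC_G(P)$ is the *Sylow automizer*.

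### Known results

Guralnick, Malle and Navarro [GMN] determined the non-abelian composition factors of $G$ when $N_G(P)=P$. Guralnick, Navarro and Tiep [GNT, Theorem A] proved that if $|N_G(P)|$ is odd, then every non-abelian composition factor $S$ has order divisible by $p$, and

> $(*)$ $S$ has cyclic Sylow $p$-subgroups, or $S\cong PSL_2(q)$ with $q=p^f\equiv3\pmod 4$.

Xu and Zhou [XZ, Theorem 1.1] obtained $(*)$ assuming only that the Sylow automizer has odd order. To my knowledge this is the strongest previous result of this kind.

These theorems say nothing when the automizer has even order, and their conditions are not sufficient. The problem of recognizing odd Sylow normalizers from the character table is left open in [GNT].

### New results

Our main theorem removes the parity hypothesis. Let $d(X)$ be the minimal number of generators of a group $X$. The *sectional $2$-rank* $\operatorname{sr}X$ is the largest $r$ such that $(C_2)^r$ is a quotient of a subgroup of $X$.

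For $S$ of Lie type in characteristic $p$, let $n(S)$ be the rank of its $BN$-pair. Let $z(S)$ be the $2$-rank of the centre of the corresponding finite group of simply connected type. Thus $z(S)\le1$, except that $z(S)=2$ for $P\Omega^+_{2n}(q)$ with $n\ge 4$ even. We regard ${}^2G_2(3)'\cong PSL_2(8)$ as having characteristic $2$. For a non-abelian simple group $S$ with Sylow $p$-subgroup $R$, put
$$
w(S)=\begin{cases} n(S)-z(S)&\text{if $S$ is of Lie type in characteristic $p$,}\\ \lfloor d(R)/2\rfloor&\text{otherwise.}\end{cases}
$$

**Theorem A.** *Let $G$ be any finite group, and let $r=\operatorname{sr}\big(N_G(P)/PC_G(P)\big)$. Let $S$ be a non-abelian composition factor of $G$.*

1. *If $S$ is not of Lie type in characteristic $p$, then its Sylow $p$-subgroups can be generated by $2r+1$ elements.*
2. *If $S$ is of Lie type in characteristic $p$, then $n(S)\le r+z(S)$. If moreover $r=0$, then $S\cong PSL_2(q)$ with $q=p^f\equiv 3\pmod 4$.*
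3. *If $S_1^{t_1},\dots,S_h^{t_h}$ are the non-abelian factors of a chief series of $G$, then $2^{w(S_1)+\dots+w(S_h)}$ divides $|N_G(P):PC_G(P)|$.*

*For every $r\geq0$, the bounds in (1) and (2) are attained for infinitely many $p$.*

Next we turn the theorem of [GNT] into an equivalence. Table 1 defines two classes $\mathcal N_p\subseteq\mathcal A_p$ of non-abelian simple groups. In its last three rows, $p\nmid q$, $\epsilon=\pm1$ (with $-1$ for the twisted group), and $k$ is the order of $\epsilon q$ modulo $p$.

**Table 1.**

| $S$ | $S\in\mathcal A_p$ when | extra condition for $S\in\mathcal N_p$ |
|---|---|---|
| $PSL_2(p^f)$ | $p^f\equiv3\pmod4$ | none |
| $\mathfrak A_p,\ \mathfrak A_{p+1}$ | $p\equiv3\pmod 4$, $p\ge7$ | none |
| $PSL_n^\epsilon(q)$ | $k$ odd, $3\le k\le n<2k$ | $n=k$; or $n=k+1$ and $(q-\epsilon)_2$ divides $n$ |
| $P\Omega^\epsilon_{2n}(q)$ | $n\ge5$ odd, $k=n$ | $q\not\equiv\epsilon\pmod 8$ |
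| $E_6^\epsilon(q)$ | $k\in\{5,9\}$ | $k=9$ |

In addition, the classes contain the following sporadic groups.

| $p$ | in $\mathcal N_p$ | in $\mathcal A_p\setminus\mathcal N_p$ |
|---|---|---|
| 7 | $M_{22}$ | $M_{23},M_{24},McL,J_4$ |
| 11 | $M_{11},M_{12},M_{22},M_{23},HS,McL$ | $Co_3,Fi_{22},Ly$ |
| 19 | $J_3,HN$ | |
| 23 | $M_{23},M_{24},Co_1,Co_2,Co_3,Fi_{23},Fi_{24}'$ | $B,M$ |
| 31 | $O'N,Th,B$ | $M$ |
| 47 | $B$ | $M$ |
| 59, 71 | $M$ | |

The class $\mathcal A_p$ itself is not new. It consists of the non-abelian simple groups of order divisible by $p$ with no real element of order $p$, which were determined by Dolfi, Malle and Navarro [DMN].

**Theorem B.**

1. *$|N_G(P)|$ is odd if and only if every non-abelian composition factor of $G$ lies in $\mathcal N_p$ and $P$ has no non-trivial fixed point on any chief factor of $G$ of $2$-power order.*
2. *For any $G$, the number of non-abelian factors $S^t$ in a chief series with $S\notin\mathcal N_p$ is at most $\log_2|N_G(P)|_2$.*
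3. *A non-abelian simple group of order divisible by $p$ is a composition factor of some group with odd Sylow automizer if and only if it lies in $\mathcal A_p$.*

In particular, $\mathcal N_p$ is exactly the class of non-abelian composition factors of groups with odd Sylow normalizer.

**Theorem C.** *Let (H) be the condition that every composition factor of $G$ has abelian Sylow $p$-subgroups.*

1. *$|N_G(P)|$ is odd if and only if (H) holds and no quotient of $G$ has a non-trivial real class of size prime to $p$.*
2. *$|N_G(P):PC_G(P)|$ is odd if and only if (H) holds and no quotient of $G$ has a non-trivial real class of $p$-elements of size prime to $p$.*

*Hence the character table of $G$ determines both parities.*

Condition (H) cannot be omitted, as $PSp_4(3)$ with $p=3$ shows.

The proofs use the classification of finite simple groups and data from the Atlas [At]. The reduction to simple groups and the use of real elements are adapted from [GNT] and [XZ]. The proof of Theorem A does not use the main theorems of those papers.

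## 2. Reduction to simple groups

For a finite group $X$ with Sylow $p$-subgroup $P$, define the $p'$-groups
$$D(X)=N_X(P)/P,\qquad E(X)=N_X(P)/PC_X(P).$$

**Lemma 2.1.** *Let $N\trianglelefteq X$ and $Q=P\cap N$.*

*(a) If $P\le H\le X$, then $D(H)$ embeds in $D(X)$ and $E(H)$ embeds in $E(X)$.*

*(b) The natural maps $D(X)\to D(X/N)$ and $E(X)\to E(X/N)$ are onto. The kernel of the first is $D(NP)$, and the kernel of the second contains $E(NP)$.*

*(c) $D(NP)\cong C_{D(N)}(P)$ and $E(NP)\cong C_{E(N)}(P)$.*

*Proof.* Part (a) follows from $H\cap PC_X(P)=PC_H(P)$. Part (b) follows from $N_{X/N}(PN/N)=N_X(P)N/N$.

For (c), note that $N_N(P)=\{x\in N_N(Q):[x,P]\le Q\}$. So $D(NP)\cong N_N(P)/Q=C_{D(N)}(P)$.

Let $K$ be a complement to $Q$ in $N_N(P)$. Then $E(NP)\cong K/C_K(P)$. By coprime action, $C_{D(N)}(P)$ maps onto $C_{E(N)}(P)$, so $C_{E(N)}(P)\cong K/C_K(Q)$. Since the $p'$-group $K$ centralizes $P/Q$, we have $C_K(Q)=C_K(P)$. ∎

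From now on $S$ is a non-abelian simple group, $A\in\mathrm{Syl}_p(\operatorname{Aut}S)$, and
$$R=A\cap S,\qquad \hat S=SA.$$

**Lemma 2.2.** *Let $S_1^{t_1},\dots,S_h^{t_h}$ be the non-abelian factors of a chief series of $G$. Then each $E(\hat S_i)$ is isomorphic to a section of $E(G)$, and $\prod_i|E(\hat S_i)|$ divides $|E(G)|$. The same holds with $D$ in place of $E$.*

*Proof.* By Lemma 2.1(b) and induction, it suffices to embed $E(\hat S)$ in $E(NP)$ when $N\cong S^t$ is minimal normal in $G$.

The group $P$ permutes the factors of $E(N)\cong E(S)^t$. Its fixed subgroup in the product of the factors in the orbit of $E(S)$ is isomorphic to $C_{E(S)}(N_P(S))$. We may choose $A$ to contain the image of $N_P(S)$ in $\operatorname{Aut}S$, and then $R=P\cap S$. By Lemma 2.1(c),
$$E(\hat S)\cong C_{E(S)}(A)\le C_{E(S)}(N_P(S))\hookrightarrow C_{E(N)}(P)\cong E(NP).$$
The proof for $D$ is identical. ∎

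**Lemma 2.3.** *Let $P\le H\le X$ with $P\in\mathrm{Syl}_p(X)$, and let $T$ be a normal $p$-subgroup of $H$. Then $D(H/C_H(T))$ is a section of $E(X)$.*

*Proof.* Since $T\le P$, we have $C_H(P)\le C_H(T)$. So the surjection $D(H)\to D(H/C_H(T))$ factors through $E(H)\le E(X)$. ∎

**Lemma 2.4.** *(a) If some $1\ne x\in Z(P)$ is real in $X$, then $|E(X)|$ is even.*

*(b) Let $S=\mathbf G^F/Z(\mathbf G^F)$, where $\mathbf G$ is simple and simply connected in characteristic different from $p$, and $F$ is a Steinberg endomorphism. If $p$ divides $|S|$ and the Weyl group of $\mathbf G$ contains $-1$, then $|E(\hat S)|$ is even.*

*Proof.* (a) By Burnside's fusion lemma, an element of $N_X(P)$ inverts $x$, and $x\neq x^{-1}$.

(b) Each semisimple element is $\mathbf G$-conjugate to its inverse and has connected centralizer. By the Lang–Steinberg theorem, the semisimple elements of $\mathbf G^F$ are therefore real. Apply (a) to an element $1\ne x\in Z(A)\cap R$. ∎

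The main work is the following result, proved in Sections 3 and 4.

**Proposition 2.5.** *Every non-abelian simple group $S$ satisfies $\operatorname{sr}E(\hat S)\ge w(S)$.*

We may assume that $p$ divides $|S|$. Unless $S$ is of Lie type in characteristic $p$, we must prove
$$d(R)\le 2\operatorname{sr}E(\hat S)+1.\tag{1}$$

## 3. Groups of Lie type in characteristic different from $p$

The Tits group is treated with the sporadic groups. The groups $Sp_4(2)'$ and $G_2(2)'$ are regarded as $\mathfrak A_6$ and $PSU_3(3)$.

Suppose first that $S$ has type ${}^2B_2$, ${}^2G_2$, ${}^2F_4$, ${}^3D_4$ or $G_2$. By [GLS, Theorem 4.10.2], $R$ has an abelian normal subgroup of rank at most $2$ and index at most $3$. So $d(R)\le3$, and (1) follows from Lemma 2.4(b). We exclude these types for the rest of the section.

### 3.1. Sylow tori

Write $S=\mathbf G^F/Z(\mathbf G^F)$ with $\mathbf G$ simply connected. Here $F=\gamma F_q$, where $F_q$ is the standard Frobenius map and $\gamma$ is a graph automorphism of order at most $2$. Then
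$$|\mathbf G^F|=q^N\prod_i(q^{d_i}-\epsilon_i),$$
where the $d_i$ are the degrees of the Weyl group and $\epsilon_i=\pm1$. Let $e$ be the order of $q$ modulo $p$, and put
$$I=\{i: q^{d_i}\equiv\epsilon_i \pmod p\},\qquad m=|I|.$$
Thus $m$ is the multiplicity of the cyclotomic polynomial $\Phi_e$ in the order polynomial. Let $\zeta\in\mathbb Z_p^\times$ be the root of unity congruent to $q$ modulo $p$, where $\mathbb Z_p$ denotes the $p$-adic integers.

We use the following standard facts; see [BM], [LS] and [GM, §3.5].

**(T1)** Sylow $\Phi_e$-tori of a connected reductive group exist and are conjugate under the group of $F$-fixed points. If $\mathbf T$ is one in $\mathbf G$, then $F$ acts on its cocharacter lattice $Y$ as $q\phi$, where $\phi$ has order $e$ and characteristic polynomial $\Phi_e^m$. There is a natural isomorphism $\mathbf T^F\cong Y/(F-1)Y$.

**(T2)** Let $\Lambda$ be the $\zeta^{-1}$-eigenlattice of $\phi$ in $Y\otimes\mathbb Z_p$. The group $W=N_{\mathbf G^F}(\mathbf T)/C_{\mathbf G^F}(\mathbf T)$ acts faithfully on $\Lambda\otimes\mathbb Q_p$ as a reflection group with degrees $d_i$, $i\in I$. It does not depend on the isogeny type.

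**(T3)** For classical types there are two possibilities. Either $\mathbf G^F=SL^\epsilon_{m+1}(q)$ with $p\mid q-\epsilon$ and $W=\mathfrak S_{m+1}$, or $W$ is a monomial group $G(c,1,m)$ or $G(c,2,m)$ with $c\ge2$ and $c\mid p-1$.

**(T4)** For types $F_4,E_6^\pm,E_7,E_8$ and $e\le2$, $W$ is a Weyl group of type $F_4,E_6,E_7$ or $E_8$. If $e\ge3$ and $m\ge4$, then $\mathbf G$ has type $E_8$, $m=4$, and $W$ is one of the non-solvable groups $G_{31}$ (for $e=4$) or $G_{32}$ (for $e=3,6$).

We choose $\mathbf T$ compatibly with field automorphisms. Write $q=\ell^f$ with $\ell$ prime, and let $b$ be the $p$-part of $f$. Put $q_0=q^{1/b}$ and $F_0=\gamma F_{q_0}$. Then $F_0^b=F$ and $q_0\equiv q\pmod p$.

Let $\mathbf T$ be a Sylow $\Phi_e$-torus for $F_0$, with $F_0$ acting on $Y$ as $q_0\phi$. Since $b\equiv1\pmod e$, the map $F$ acts as $q\phi$. So $\mathbf T$ is also a Sylow $\Phi_e$-torus for $F$.

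Let $T=O_p(\mathbf T^F)$ and $U\in\mathrm{Syl}_p(W)$. Let $g$ be the minimal number of generators of $\Lambda$ as a $\mathbb Z_pU$-module.

**Lemma 3.1.** *(a) $T$ is homocyclic of rank $m$, and a Sylow $p$-subgroup of $\mathbf G^F$ has $T$ as a normal subgroup with quotient $U$. Moreover $d(R)\le d(U)+g$.*

*(b) Unless $S=P\Omega_8^+(q)$ and $p=3$, the group $D(W)$ is a section of $E(\hat S)$.*

*Proof.* (a) Let $a=v_p(q\zeta^{-1}-1)\ge1$. Since $e\mid p-1$, the lattice $Y\otimes\mathbb Z_p$ is the direct sum of the eigenlattices of $\phi$. The map $q\phi-1$ is invertible on all of them except $\Lambda$. Hence
$$T\cong\Lambda/p^a\Lambda$$
as $W$-modules, and $F_0$ acts on $T$ as the scalar $q_0\zeta^{-1}$.

For $i\in I$ we have $\zeta^{d_i}=\epsilon_i$, so
$$v_p(q^{d_i}-\epsilon_i)=v_p\big((q\zeta^{-1})^{d_i}-1\big)=a+v_p(d_i).$$
As $|W|=\prod_{i\in I}d_i$, this gives $|\mathbf G^F|_p=|T|\,|W|_p$. Thus $N_{\mathbf G^F}(\mathbf T)$ contains a Sylow $p$-subgroup of the stated form. It is generated by $g$ module generators of $T$ and lifts of generators of $U$, and it maps onto a Sylow $p$-subgroup of $S$.

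(b) Let $\mathbf T_1$ be the image of $\mathbf T$ in the adjoint group $\mathbf G_{\rm ad}$, and let $T_1=O_p(\mathbf T_1^F)$. The computation in (a) applies to $T_1$ as well. Since $p$ is odd, the kernel of $GL_m(\mathbb Z_p)\to GL_m(\mathbb F_p)$ is torsion-free. So $W$ acts faithfully on $T_1$, and this action is induced by $N_S(\mathbf T_1)$.

Inside $\operatorname{Aut}S$ put
$$H=N_S(\mathbf T_1)\,T_1\langle F_0\rangle\ \le\ X=S\,T_1\langle F_0\rangle .$$
Here $F_0$ induces a field automorphism of order $b$, so $X/S$ is a $p$-group. By the order computation, $H$ contains a Sylow $p$-subgroup of $\mathbf G_{\rm ad}^F\langle F_0\rangle$. Outside the excluded case, the latter group has $p'$-index in $\operatorname{Aut}S$ [GLS, Theorem 2.5.12]. So we may take $\hat S=X$.

The group $H$ induces $WZ$ on $T_1$, where $Z$ is a $p$-group of scalars. Since $N_{WZ}(UZ)=N_W(U)Z$, we have $D(WZ)\cong D(W)$. Now apply Lemma 2.3. ∎

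### 3.2. Classical groups

Let $\nu=\sum_i a_ip^i$ with $0\le a_i<p$, and put $s=\sum_i a_i$ and $t=\sum_i i\,a_i$. A Sylow $p$-subgroup of $\mathfrak S_\nu$ has $s$ orbits and is the direct product of the iterated wreath products that it induces on them. Its minimal number of generators is $t$, and
$$D(\mathfrak S_\nu)\cong\prod_i (C_{p-1})^i\wr\mathfrak S_{a_i}.$$
This group contains an elementary abelian $2$-group of rank $t+\lfloor a_0/2\rfloor$. Therefore
$$s+t\le a_0+2t\le2\operatorname{sr}D(\mathfrak S_\nu)+1.\tag{2}$$

By (T3), $W$ maps onto $\mathfrak S_\nu$ with kernel a $p'$-group, where $\nu=m+1$ or $\nu=m$. So $d(U)=t$, and $D(W)$ maps onto $D(\mathfrak S_\nu)$. We claim that $g\le s$.

*Suppose $W$ is monomial.* If $m<p$, then $g=m=s$. Otherwise $m\ge3$, and the diagonal subgroup of $W$ acts on the coordinate lines by distinct characters. It is a $p'$-group and these characters take values in $\mathbb Z_p$. So $\Lambda$ is the direct sum of $m$ eigenlattices of rank one, which $U$ permutes with $s$ orbits. Thus $g\le s$.

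*Suppose $W=\mathfrak S_\nu$.* Since $\mathbf G$ is simply connected, $\Lambda$ is the sum-zero lattice in $\mathbb Z_p^\nu$. Let $v_1,\dots,v_\nu$ be the standard basis. Then $\Lambda$ is spanned by the vectors $v_x-v_y$, as $\{x,y\}$ runs over the edges of any connected graph on the $\nu$ points.

If $s\ge2$, choose orbit representatives $x_1,\dots,x_s$. The $U$-translates of the edges $\{x_1,x_j\}$, $j\geq2$, form a connected graph. If $s=1$, the same is true of the translates of a single edge joining two different blocks of size $\nu/p$. Again $g\le s$.

Hence $d(R)\le s+t$, and (1) follows from (2) and Lemma 3.1(b), except when $S=P\Omega_8^+(q)$ and $p=3$. In that case $\nu=4$, so $d(R)\le s+t=3$, and Lemma 2.4(b) gives (1).

### 3.3. Types $F_4$, $E_6^\pm$, $E_7$, $E_8$

*Suppose $p\nmid|W|$.* Then $d(R)\le m$, and $W$ is a section of $E(\hat S)$. There is nothing to prove if $m=1$.

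The only odd degrees for these types are the coprime degrees $5$ and $9$ of $E_6$. If both occur in $I$, then $p\mid q-\epsilon$ and all degrees occur. So $|W|$ is even whenever $m\ge2$, which settles $m\le3$.

For $m\ge4$ we use (T4). A Weyl group of rank $m$ has at least $m/2$ pairwise commuting simple reflections. The non-solvable groups $G_{31}$ and $G_{32}$ have non-cyclic Sylow $2$-subgroups. In each case $\operatorname{sr}W\ge m/2$, and (1) holds.

*Suppose $p\mid|W|$.* Then $p\in\{3,5,7\}$ and $e\mid p-1$. Inspection of the degrees shows that either $e\le 2$, or $p=5$, $e=4$ and $\mathbf G$ has type $E_8$.

For any $u\in U$, the number $g$ is at most the number of irreducible factors, counted with multiplicity, of the characteristic polynomial of $u$ over $\mathbb Q_p$. Indeed, $\Lambda$ has a $u$-stable filtration with one quotient for each factor $\Phi_{p^j}$. That quotient is torsion-free of rank one over the discrete valuation ring $\mathbb Z_p[x]/(\Phi_{p^j})$, and so is cyclic.

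If $p=5$ and $e=4$, then $|U|=5$ and a generator has characteristic polynomial $\Phi_5$. So $d(R)\le2$, and Lemma 2.4(b) applies.

For $e\le2$, the following table gives a subgroup $K\le W$ of $p'$-index and the characteristic polynomial of a suitable $u$.

| type of $W$ | $p$ | $K$ | $d(U)$ | polynomial of $u$ |
|---|---|---|---|---|
| $F_4$ | 3 | $\mathfrak S_3\times\mathfrak S_3$ | 2 | $\Phi_3^2$ |
| $E_6,\ E_7$ | 3 | $\mathfrak S_3\wr\mathfrak S_3$ | 2 | $\Phi_9,\ \Phi_9\Phi_1$ |
| $E_8$ | 3 | $(\mathfrak S_3\wr\mathfrak S_3)\times\mathfrak S_3$ | 3 | $\Phi_9\Phi_3$ |
| $E_6,\ E_7$ | 5 | $\mathfrak S_5\times\mathfrak S_2$ | 1 | $\Phi_5\Phi_1^2,\ \Phi_5\Phi_1^3$ |
| $E_8$ | 5 | $\mathfrak S_5\times\mathfrak S_5$ | 2 | $\Phi_5^2$ |
| $E_7,\ E_8$ | 7 | $\mathfrak S_7\times\langle-1\rangle$ | 1 | $\Phi_7\Phi_1,\ \Phi_7\Phi_1^2$ |

Here $\mathfrak S_3\wr\mathfrak S_3$ is the stabilizer in $W(E_6)$ of a subsystem $3A_2$. The other rows come from subsystems $2A_2$, $E_6+A_2$, $A_4+A_1$, $2A_4$ and $A_6$.

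In every row $d(U)+g\le5$, and $D(K)\le D(W)$ contains $C_2\times C_2$. So (1) follows from Lemma 3.1.

## 4. The other simple groups and the proof of Theorem A

### 4.1. Defining characteristic

Write $S=L/Z$, where $L$ is of simply connected type and $Z=Z(L)$. A Cartan subgroup $H$ of $L$ is a direct product of $n(S)$ cyclic groups of even order. Also $N_S(R)=R\rtimes (H/Z)$ and $C_S(R)\le R$; see [GLS, §§2.4, 2.6]. So $E(S)\cong H/Z$.

Field automorphisms act on $H$ as power maps. Those of odd order therefore centralize $O_2(H)$. Unless $S=P\Omega_8^+(q)$ and $p=3$, we may take $A$ to be generated by $R$ and a field automorphism. Then $E(\hat S)\cong C_{H/Z}(A)$ contains $O_2(H/Z)$, which has rank at least $n(S)-z(S)$.

In the remaining case $A$ also involves a triality $\tau$. It permutes three of the four cyclic factors of $H$, and it permutes the three involutions of $Z$ transitively. So $C_{O_2(H)}(\tau)$ has rank $2=n(S)-z(S)$ and embeds in $E(\hat S)$.

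This proves Proposition 2.5 in defining characteristic. We also obtain:

$$\text{if $|E(\hat S)|$ is odd, then $S=PSL_2(q)$ with $q\equiv3\pmod4$.}\tag{3}$$

Indeed, $n(S)\le z(S)$ forces $n(S)=z(S)=1$. Among the rank one groups $SL_2(q)$, $SU_3(q)$ and ${}^2G_2(q)$, only the first has centre of even order. Finally, $O_2(H/Z)=1$ means that $(q-1)/2$ is odd.

### 4.2. Alternating groups

Let $S=\mathfrak A_\nu$, so that $\hat S=S$. In the notation of §3.2, $d(R)=t\ge1$. The normalizer of $R$ in $\mathfrak S_\nu$ contains $(C_{p-1})^t$ acting faithfully on $R$. Intersecting with $\mathfrak A_\nu$ gives $\operatorname{sr}E(S)\ge t-1\ge\lfloor t/2\rfloor$.

### 4.3. Sporadic groups and the Tits group

Again $\hat S=S$. The character tables in [At] show that if $R$ is non-cyclic, then $Z(R)$ contains a non-trivial real element. So $|E(S)|$ is even in that case, as is also noted in [XZ]. This proves (1) whenever $d(R)\le3$.

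It remains to consider $|R|\ge p^4$. All subgroups used below are listed in [At]. Let $d_p(X)$ be the minimal number of generators of a Sylow $p$-subgroup of $X$. Generation by simple root subgroups gives
$$d_3(Sp_4(3))=d_5(PSL_3(5))=d_5(G_2(5))=d_7(G_2(7))=2,$$
$$d_3(PSU_4(3))=d_3(\Omega_7(3))=3,\qquad d_3(P\Omega_8^\pm(3))=4.$$
We also use that the natural modules of $Sp_4(3)$, $\Omega_7(3)$ and $\Omega_8^-(3)$ are cyclic modules for a Sylow $3$-subgroup.

In the next table, each listed subgroup has $p'$-index. The last column is needed only when the bound on $d(R)$ exceeds $3$.

| $S$ | $p$ | subgroup | $d(R)\le$ | $\operatorname{sr}E(S)\ge$ |
|---|---|---|---|---|
| $McL,\ Co_2$ | 3 | $PSU_4(3)$ | 3 | |
| $Suz$ | 3 | $3{\cdot}PSU_4(3)$ | 3 | |
| $Fi_{22}$ | 3 | $\Omega_7(3)$ | 3 | |
| $Fi_{23},\ B$ | 3 | $P\Omega_8^+(3){:}\mathfrak S_3$ | 3 | |
| $Co_1$ | 3 | $3^{1+4}{:}Sp_4(3)$ | 3 | |
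| $O'N$ | 3 | $3^4{:}2^{1+4}$ | 4 | 2 |
| $Co_3,\ Ly$ | 3 | $3^5{:}(2\times M_{11})$ | 7 | 3 |
| $HN$ | 3 | $3^{1+4}{:}4.\mathfrak A_5$ | 5 | 2 |
| $Fi_{24}'$ | 3 | $3^7{\cdot}\Omega_7(3)$ | 4 | 2 |
| $M$ | 3 | $3^8{\cdot}\Omega_8^-(3)$ | 5 | 2 |
| $M$ | 5 | $5^{3+3}.PSL_3(5)$ | 5 | 2 |

For $Suz$, the centre of the perfect group $3{\cdot}PSU_4(3)$ lies in $R'$. For $Fi_{23}$ and $B$, the group $R$ is generated by two root elements and a triality.

For $O'N$, $Co_3$, $Ly$ and $HN$, the last column follows from Lemma 2.3. Here $D(2\times M_{11})\cong C_2\times SD_{16}$, and $D(4.\mathfrak A_5)\cong C_4\times C_2$. In the last three rows it follows from Lemma 2.1 and §4.1, applied to the simple quotient.

The following cases remain.

* For $Co_1$ with $p=5$, $R$ is non-abelian of order $5^4$, so $d(R)\le3$.
* For $Ly$, $HN$ and $B$ with $p=5$, and for $M$ with $p=7$, $R$ is isomorphic to a Sylow $p$-subgroup of $G_2(p)$ (see [PS]). So $d(R)=2$.
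* For $J_3$ and $Th$ with $p=3$, we use the McKay equality, verified for sporadic groups by Wilson [W]. Counting orbits of $E(S)$ on $\operatorname{Irr}(R/\Phi(R))$ gives
$$3^{d(R)}\le|E(S)|\,|\operatorname{Irr}_{3'}(N_S(R))|=|E(S)|\,|\operatorname{Irr}_{3'}(S)|.$$
For $J_3$ we have $|N_S(R):R|=8$ and $|\operatorname{Irr}_{3'}(S)|=9$, so $d(R)\le3$. In $Th$, each maximal subgroup $H$ containing $R$ has $F^*(H)=O_3(H)$ and $H/O_3(H)\cong GL_2(3)$. Hence $E(S)\cong C_2\times C_2$. Since $Th$ has $48$ classes, $d(R)\le4$.

This completes the proof of Proposition 2.5. ∎

### 4.4. Proof of Theorem A

Parts (1)–(3) follow from Lemma 2.2, Proposition 2.5 and statement (3) of §4.1.

For sharpness in part (1), let $m=2r+1$. Choose $p>m$ with $p\equiv1\pmod3$, and a prime $q$ of order $3$ modulo $p$. For $G=S=PSL_{3m}(q)$, the group $R$ is abelian of rank $m$ and $E(S)\cong C_3\wr\mathfrak S_m$. A $2$-subgroup of $\mathfrak S_m$ can be generated by $\lfloor m/2\rfloor$ elements [KP], so $\operatorname{sr}E(S)=r$.

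For sharpness in part (2), take $p\equiv3\pmod4$ with $p\geq7$, and let $G=S$ be untwisted over $\mathbb F_p$. Then $O_2(H)$ is elementary abelian of rank $n(S)$, so $\operatorname{sr}E(S)=n(S)-z(S)$. For example, $PSp_{2r+2}(p)$ gives any prescribed $r$. ∎

## 5. Proof of Theorem B

The point is that automorphisms of $p$-power order do not change the parities in question.

**Proposition 5.1.** *Suppose that $p$ divides $|S|$. Then*

*(a) $|E(\hat S)|$ is odd $\iff$ $|E(S)|$ is odd $\iff$ $S\in\mathcal A_p$;*

*(b) $|D(\hat S)|$ is odd $\iff$ $|D(S)|$ is odd $\iff$ $S\in\mathcal N_p$.*

*Proof.* By Lemma 2.1(c), $E(\hat S)\le E(S)$ and $D(\hat S)\le D(S)$. So if any of these four groups has odd order, then $E(\hat S)$ does. By Proposition 2.5 and statement (3) of §4.1, $S$ then satisfies $(*)$.

For $PSL_2(q)$ with $q=p^f\equiv3\pmod 4$, the order $|D(S)|=(q-1)/2$ is odd. All other groups in Table 1 have cyclic Sylow $p$-subgroups. So we may assume that $R$ is cyclic.

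Now $\operatorname{Aut}R$ is abelian, so $E(\hat S)\cong E(S)$. This group has odd order exactly when the elements of order $p$ in $S$ are not real.

*Sporadic and alternating groups.* For these, and for the Tits group, $\hat S=S$. The sporadic lists are read from [At]: the elements of order $p$ must be non-real, and for $\mathcal N_p$ their centralizers must also have odd order. The Tits group gives no example.

For $\mathfrak A_\nu$ we have $p\le\nu<2p$. If $\nu\ge p+2$, then a $p$-cycle is real. Otherwise $C_S(R)=R$ and $|D(S)|=(p-1)/2$.

*Lie type: the automizer.* A group of Lie type in characteristic $p$ with $R$ cyclic is $PSL_2(p)$, for which $|E(S)|=|D(S)|=(p-1)/2$. So assume the characteristic is not $p$. By Lemma 2.4(b), we need only consider $PSL^\epsilon_n(q)$ with $n\ge3$, $P\Omega^\epsilon_{2n}(q)$ with $n\geq 5$ odd, and $E_6^\epsilon(q)$.

We use the notation of §3.1. For these types $\epsilon_i=\epsilon^{d_i}$, so $I=\{i:k\mid d_i\}$. Since $R$ is cyclic, $p$ does not divide the order of the Schur multiplier of $S$ [I, Corollary 11.21]. So $T$ embeds in $S$, and $m=1$. Then $W$ is a finite subgroup of $\mathbb Z_p^\times$, so $U=1$ and we may identify $R$ with $T$.

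As $W$ embeds in $E(S)$, the order of $E(S)$ can be odd only if the unique degree divisible by $k$ is odd. The degrees for the three types are
$$2,3,\dots,n;\qquad 2,4,\dots,2n-2,\ n;\qquad 2,5,6,8,9,12.$$
Exactly one degree is divisible by $k$, and that degree is odd, precisely in the cases listed for $\mathcal A_p$ in Table 1. Assume from now on that we are in one of them.

Then $k\ge3$ is odd and $2k\mid p-1$. So $p$ is good for $\mathbf G$ and does not divide $|Z(\mathbf G)|$. The centralizer $\mathbf M=C_{\mathbf G}(R)$ is connected by Steinberg's theorem, and is a Levi subgroup because $p$ is good [CE, Proposition 13.16]. Since $Z(\mathbf M)=Z(\mathbf G)Z(\mathbf M)^\circ$, we have $R\le Z(\mathbf M)^\circ$.

Now $|\mathbf G^F|_p=\Phi_e(q)_p$, so $\Phi_e$ divides the order polynomial of $Z(\mathbf M)^\circ$. Thus $\mathbf M$ has a central Sylow $\Phi_e$-torus. By conjugacy it is the only one, so it equals $\mathbf T$. It follows that
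$$\mathbf M=C_{\mathbf G}(\mathbf T),\qquad N_{\mathbf G^F}(R)=N_{\mathbf G^F}(\mathbf T).$$
Therefore $E(S)\cong W$ has odd order. This proves (a).

*Lie type: the normalizer.* The parity of $|D(S)|$ is now that of $c(q)=|\mathbf M^F|/|Z(\mathbf G^F)|$. The centralizers of Sylow tori [GM, §3.5] give the following values, with $|GL_0^\epsilon(q)|=1$.

| $S$ | $c(q)$ |
|---|---|
| $PSL_n^\epsilon(q)$ | $\dfrac{q^k-\epsilon}{q-\epsilon}\cdot\dfrac{\lvert GL^\epsilon_{n-k}(q)\rvert}{\gcd(n,q-\epsilon)}$ |
| $P\Omega_{2n}^\epsilon(q)$ | $(q^n-\epsilon)/\gcd(4,q^n-\epsilon)$ |
| $E_6^\epsilon(q)$, $k=5$ | $(q^5-\epsilon)\,q(q^2-1)/\gcd(3,q-\epsilon)$ |
| $E_6^\epsilon(q)$, $k=9$ | $(q^6+\epsilon q^3+1)/\gcd(3,q-\epsilon)$ |

For odd $j$, the number $(q^j-\epsilon)/(q-\epsilon)$ is odd. So in the first row $c(q)$ is odd for $n=k$, and for $n=k+1$ it is odd exactly when $(q-\epsilon)_2$ divides $n$. For $n\ge k+2$ it is a multiple of the even number $|SL^\epsilon_{n-k}(q)|$. In the second row $c(q)$ is odd exactly when $8\nmid q-\epsilon$. It is always even in the third row and always odd in the fourth. Thus $|D(S)|$ is odd if and only if $S\in\mathcal N_p$.

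Finally, suppose that $c(q)$ is even. Since $q$ is an odd power of $q_0$, we have $(q-\epsilon)_2=(q_0-\epsilon)_2$. So $c(q_0)$ is even too. We may take $A=R\langle F_0\rangle$. The image of $\mathbf M^{F_0}$ in $S$ has order $c(q_0)$ and centralizes $A$. Hence $|D(\hat S)|$ is even, which proves (b). ∎

If $p\nmid|S|$, then $D(\hat S)\cong C_S(A)$ has even order. Indeed, a group that admits a coprime action with fixed subgroup of odd order is solvable; this is [IMN, Theorem 3.4], used in the same way in [GNT]. Hence $|D(\hat S)|$ is even for *every* $S\notin\mathcal N_p$.

**Proof of Theorem B.** Part (2) follows from the last statement and Lemma 2.2. Part (3) follows from Lemma 2.2 and Proposition 5.1(a), taking $G=S$ for the converse.

For (1), Lemma 2.1(b),(c) give
$$|D(G)|=\prod_V|C_{D(V)}(P)|,$$
where $V$ runs over the factors of a chief series. A factor $V$ of odd order contributes an odd number. So does a factor $S^t$ with $S\in\mathcal N_p$, by Proposition 5.1(b). A factor $V$ of $2$-power order contributes $|C_V(P)|$. If some non-abelian composition factor is outside $\mathcal N_p$, then $|D(G)|$ is even by (2). This proves (1). ∎

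## 6. Proof of Theorem C

*Necessity.* In both parts, (H) follows from Theorem A with $r=0$. Both oddness conditions pass to quotients, by Lemma 2.1(b). In (2), the condition on classes is then Lemma 2.4(a).

In (1) it was observed in [GNT, §4], as follows. Let $x$ be real with $P\le C_G(x)$. By the Frattini argument, some element of the odd order group $N_G(P)$ inverts $x$, so $x^2=1$. Since $x\in N_G(P)$, we get $x=1$.

*Sufficiency.* We use the following observation.

> Suppose that $t\in N_G(P)$ induces an automorphism of order $2$ on $P$, and that $[P,t]$ is abelian. Then $t$ inverts a non-trivial element of $Z(P)$.

Indeed, $t$ inverts each generator $x^{-1}x^t$ of $[P,t]$, so it inverts this abelian group. Since $1\ne[P,t]\trianglelefteq P$, this group meets $Z(P)$ non-trivially.

We argue by induction on $|G|$, noting that the conditions pass to quotients. Let $N$ be a minimal normal subgroup of $G$. By (H), the group $Q=P\cap N$ is abelian.

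For (2), suppose that $|E(G)|$ is even. Choose a $2$-element $t\in N_G(P)$ inducing an automorphism of order $2$ on $P$. By induction $|E(G/N)|$ is odd, so $t$ centralizes $PN/N$. Hence $[P,t]\le Q$. The observation gives a non-trivial real $p$-element with class size prime to $p$, a contradiction.

For (1), the hypotheses include those of (2), so $|E(G)|$ is odd. An involution in $N_G(P)$ would therefore centralize $P$. Its class would be a non-trivial real class of size prime to $p$. So $|N_G(P)|$ is odd.

*The character table.* It determines the character tables of all quotients of $G$, and hence their class sizes and real classes. It determines which classes consist of $p$-elements, by Higman's theorem [I, Theorem 8.21]. It also determines the composition factors of $G$; see [KS, Theorem 5] or [NS, Theorem 4.1]. So all the conditions in Theorem C can be read from it. ∎
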